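# Root lengths and the Elduque–Kamiya–Okubo classification: a proof without Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque, Kamiya and Okubo classified, in characteristic zero, the simple quadratic noncommutative Jordan algebras in which every operator $L_{[x,y]}-[L_x,L_y]$ is a derivation. Their proof rests on Kac's classification of simple Lie superalgebras. We give a short direct proof over an arbitrary field of characteristic zero, including the isomorphism criteria. The main step uses the fact that an irreducible root system has at most two root lengths.

## 1. The theorem

Throughout, $F$ is a field of characteristic $0$ with algebraic closure $\bar F$, and algebras are finite dimensional. Let $\mathcal V$ be the variety of noncommutative Jordan algebras in which every
$$D_{x,y}=L_{x\cdot y-y\cdot x}-[L_x,L_y]$$
is a derivation. Here $L_x$ is left multiplication by $x$.

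A unital algebra is *quadratic* if $1,x,x^2$ are always linearly dependent. By Osborn [O], the flexible quadratic algebras are exactly the algebras
$$Q(V,\langle\,,\rangle,\times)=F1\oplus V,\qquad u\cdot v=-\langle u,v\rangle 1+u\times v\quad(u,v\in V),$$
where $\langle\,,\rangle$ is symmetric, $\times$ is anticommutative, and $\langle u\times v,w\rangle$ is alternating. They are all noncommutative Jordan algebras. Their isomorphisms correspond to the isometries of the spaces $V$ that preserve $\times$.

Extend the form by $\langle1,1\rangle=1$ and $1\perp V$, and put
$$N(x)=\langle x,x\rangle,\quad \bar x=2\langle x,1\rangle1-x,\quad a_uv=u\times v,\quad Q^{[\mu]}=Q(V,\mu\langle\,,\rangle,\times).$$
We write $n$ and $T$ for the norm and trace of a quadratic étale, quaternion or Cayley algebra. A subscript $0$ denotes its trace-zero part.

**Hermitian algebras.** Let $A$ be a quadratic étale or quaternion algebra. Let $Q$ be a left $A$-module with a nondegenerate hermitian form $h$, linear in the first variable, and an element $1$ with $h(1,1)=1$. We call $Q$ a *hermitian algebra* when it has the product
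$$x\cdot y=h(y,1)x-h(y,x)1+h(1,x)y.\tag{1}$$
The module is automatically free, since any $x$ with $h(x,x)\ne0$ spans a free orthogonal summand. An *isomorphism of hermitian pairs* consists of an algebra isomorphism $\sigma:A_1\to A_2$ and an $F$-linear bijection $\varphi$ with $h_2(\varphi x,\varphi y)=\sigma h_1(x,y)$.

**Color algebras.** Let $K$ be a quadratic étale subalgebra of a Cayley algebra $C$. For $u,v\in K^\perp$, let $u*v$ be the orthogonal projection of $uv$ to $K^\perp$. In the normalization of [EKO2], the *color algebras* are the algebras $B=Q(K^\perp,-2\langle\,,\rangle_C,*)$, where $\langle u,u\rangle_C=n(u)$. The map $u\mapsto2u$ gives
$$B^{[-2]}\cong Q(K^\perp,\langle\,,\rangle_C,\tfrac12*).$$

**Theorem** ([EKO2, Theorem 6.1]). *A simple quadratic algebra $Q\in\mathcal V$ is isomorphic to one of the following:*

- (i) *the Jordan algebra of a nondegenerate quadratic form (so $\times=0$), other than $F\times F$;*
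- (ii) *a hermitian algebra of rank $\ge3$ over a quadratic étale algebra;*
- (iii) *a hermitian algebra of rank $\ge2$ over a quaternion algebra;*
- (iv) *$H^{[\mu]}$, with $H$ a quaternion algebra and $\mu\in F^\times$;*
- (v) *$B^{[-2]}$, with $B$ a color algebra;*
- (vi) *$C^{[9]}$, with $C$ a Cayley algebra.*

*Algebras in different items are not isomorphic. Two algebras in the same item are isomorphic if and only if:*

- *in* (i), *the quadratic forms are isometric;*
- *in* (ii) *and* (iii), *the hermitian pairs are isomorphic;*
- *in* (iv), *$H_1\cong H_2$ and $\mu_1=\mu_2$;*
- *in* (v), *$B_1\cong B_2$, and in* (vi), *$C_1\cong C_2$.*

The algebra in (ii) is also known as the structurable algebra of the restriction of $-h$ to $(A1)^\perp$.

### Previous proofs

The proof in [EKO2] passes to $(-1,-1)$-balanced Freudenthal Kantor triple systems. It quotes their classification [EKO1, Theorem 4.3] and translates the six families back one at a time. That classification is deduced from Kac's classification of simple Lie superalgebras [K].

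Equivalent structures have been classified as orthogonal triple systems [E, Theorem 4.7] and, over $\mathbb C$, in the study of superconformal algebras [FL]. These treatments also rely on the classification of Lie superalgebras. I know of no earlier proof of the Theorem that avoids it.

### What is new

The new contribution is the proof, given in §§2–6. It uses no Lie superalgebras and quotes no result of [EKO1] or [EKO2].

We let an ordinary Lie algebra $\mathfrak g$ act on $Q$. Suppose $\dim Q>4$. If the action is reducible or $\mathfrak g$ is not simple, then $Q$ is hermitian. Otherwise the nonzero weights are unit vectors, and $\lambda\pm\mu$ are both roots for any two of them with $\mu\ne\pm\lambda$. This forces $|(\lambda,\mu)|$ to be $0$, $\frac12$ or $\frac13$, and these three values give (i), (v) and (vi). A single trace form then separates the families and descends the hermitian ones to $F$.

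The operators $d_{x,y}$ below come from the triple product of [EKO2]. Their interpretation (5) as a moment map is standard; see [M]. Comparing sums of weights with roots is a familiar device in the theory of Lie superalgebras [K, Sch].

Besides basic facts on quadratic forms and dimensions of varieties, we use the following textbook results. In (T1)–(T3) the field is $\bar F$.

- **(T1)** An irreducible Lie subalgebra of $\mathfrak{sl}(Q)$ is semisimple [H1, §19.1]. We use the elementary weight theory of semisimple Lie algebras. In particular, highest weights have multiplicity one, and irreducible modules for a direct sum are tensor products.
- **(T2)** An invariant form on a simple Lie algebra is a multiple of the Killing form, which is rational and positive definite on the rational span of the weights. There are at most two root lengths, with squared ratio $2$ or $3$ if there are two [H1, §§8.5, 10.4]. Ratio $3$ occurs only for $G_2$. The shortest nonzero vectors in its weight lattice are the six short roots. These and $0$ are the weights of its $7$-dimensional irreducible module.
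- **(T3)** The stabilizer of a tensor in $GL(Q)$ has as Lie algebra the annihilator of that tensor in $\mathfrak{gl}(Q)$ [H2, §13.2].
- **(T4)** A unital algebra with a nondegenerate multiplicative quadratic form has dimension $1$, $2$, $4$ or $8$. These algebras are exactly those obtained from $F$ by at most three Cayley–Dickson doublings (Hurwitz; see [S, Ch. III]).

## 2. A Lie algebra acting on $Q$

Let $Q\in\mathcal V$ be quadratic. The radical of $\langle\,,\rangle$ is a proper ideal, because $\langle u\times v,w\rangle$ is alternating. So the form is nondegenerate if $Q$ is simple. From now on we assume only nondegeneracy, which is preserved by extending the field.

Define
$$d_{x,y}=\langle x,y\rangle\,\mathrm{id}-L_{\bar x\cdot y}+[L_{\bar x},L_y],\qquad \mathfrak g=\operatorname{span}\{d_{x,y}:x,y\in Q\}.$$
Flexibility and $\bar x\cdot x=N(x)1$ give
$$d_{x,x}=0,\qquad d_{x,y}x=\langle x,y\rangle x-N(x)y.\tag{2}$$
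Equivalently, the trilinear map
$$\Phi(x,y,z)=d_{x,y}z-\langle y,z\rangle x+\langle x,z\rangle y$$
is alternating. For $u,v\in V$ the definition reads
$$d_{u,1}=L_u,\qquad d_{u,v}=L_{u\times v}-[L_u,L_v]=D_{u,v}-L_{u\times v}.\tag{3}$$
Each $L_u$ is skew for $\langle\,,\rangle$, so $\mathfrak g\subseteq\mathfrak{so}(Q)$.

**Lemma 1.** *For $E\in\mathfrak g$ and $x,y\in Q$,*
$$[E,d_{x,y}]=d_{Ex,y}+d_{x,Ey}.\tag{4}$$
*Thus $\mathfrak g$ is a Lie algebra. It has a nondegenerate invariant symmetric form satisfying*
$$(E,d_{x,y})=\langle Ex,y\rangle.\tag{5}$$

*Proof.* The operators satisfying (4) form a Lie algebra, so by (3) we may take $E=L_w$ with $w\in V$. Let $\Delta_{x,y}$ be the left side of (4) minus the right side.

Since $L_w$ is skew, the tensor $\Delta_{x,y}z$ is obtained by letting $L_w$ act on $\Phi$. It is therefore alternating. By (3), $\Delta_{u,1}=0$ for $u\in V$. Hence $\Delta_{u,v}1=0$ for $u,v\in V$.

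Now compute modulo the space $L_V$. We have $d_{x,y}\equiv-[L_x,L_y]$. Also $[D_{u,v},L_w]\equiv0$, since $D_{u,v}$ is a derivation preserving $V$. So the Jacobi identity gives
$$\Delta_{u,v}\equiv\sum_{\rm cyclic}[L_{u\times v},L_w]\equiv\tfrac12\sum_{\rm cyclic}[[L_u,L_v],L_w]=0.$$
Thus $\Delta_{u,v}$ is a left multiplication that kills $1$, so it is zero. This proves (4).

The form $\langle\Phi(x,y,z),w\rangle$ is alternating in all four variables, so $\langle d_{x,y}z,w\rangle=\langle d_{z,w}x,y\rangle$. Hence (5) defines a symmetric form on $\mathfrak g$. It is nondegenerate because $\langle\,,\rangle$ is, and invariant by (4). ∎

## 3. Hermitian algebras

In a hermitian algebra, (1) gives $x\cdot x=T(h(x,1))x-h(x,x)1$. Hence $N(x)=h(x,x)$ and
$$\langle\alpha x,y\rangle=\tfrac12T(\alpha h(x,y))\qquad(\alpha\in A).\tag{6}$$

Conversely, let $Q$ be as in §2. Suppose $A\subseteq\operatorname{End}Q$ is a unital quadratic étale or quaternion subalgebra with $A_0\subseteq\mathfrak{so}(Q)$. Then (6) defines a nondegenerate hermitian form $h$ with $h(x,x)=N(x)$. The next lemma tells us when the product of $Q$ is (1).

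**Lemma 2.** *In this situation, let $e\ne0,1$ be an idempotent of $A$, so that $\bar e=1-e$. Suppose that $d_{x,y}=-h(x,y)$ whenever $x,y$ both lie in $eQ$ or both lie in $\bar eQ$. Then the product of $Q$ is* (1).

*Proof.* Put
$$d'_{x,y}z=h(z,y)x-h(z,x)y+\bigl(\langle x,y\rangle-h(x,y)\bigr)z.$$
This satisfies (2), so $(d_{x,y}-d'_{x,y})z$ is alternating in $x,y,z$.

If $x,y\in eQ$, then $\langle x,y\rangle=0$ and $h(z,y)x=h(z,y)\bar eex=0$. Likewise $h(z,x)y=0$. So $d'_{x,y}=-h(x,y)=d_{x,y}$. The same holds for $\bar eQ$.

Among any three vectors of $eQ\cup\bar eQ$, two lie in the same summand. Hence $d=d'$. Now $x\cdot y=\langle x,1\rangle y+d_{x,1}y$ is formula (1). ∎

Define the *trace form* on $V$ by $\kappa(u,v)=-\operatorname{tr}(a_ua_v)$.

**Lemma 3.** *Let $\dim Q>4$. If $Q$ is hermitian, then $\kappa$ is not a multiple of $\langle\,,\rangle$, and the product determines both $A\subseteq\operatorname{End}Q$ and $h$. If $Q\otimes\bar F$ is hermitian, then so is $Q$.*

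*Proof.* Let $Q$ be hermitian. Then $V=V_1\oplus W$, where $V_1=A_01$ has dimension $r\in\{1,3\}$ and $W=(A1)^\perp$ has dimension at least $4$. For $\alpha,\beta\in A_0$ and $w\in W$, formula (1) gives
$$\alpha1\times\beta1=-\tfrac32[\alpha,\beta]1,\qquad \alpha1\times w=-\alpha w,\qquad W\times W\subseteq V_1.$$

Let $u=\alpha1$ be anisotropic. Then $a_u^2$ is $-N(u)$ on $W$ and $-9N(u)$ on $V_1\cap u^\perp$. The operator $a_w$ maps each of $V_1,W$ into the other. It satisfies $a_w^2=-N(w)$ on $V_1$, because $N(\alpha w)=n(\alpha)N(w)$. Therefore
$$\kappa(u,u)=(\dim W+9(r-1))N(u),\qquad \kappa(w,w)=2rN(w),\qquad\kappa(u,w)=0.$$

The two integer coefficients differ. So $V_1$ and $W$ are the eigenspaces of $\kappa$ relative to $\langle\,,\rangle$, and $V_1$ is the one of smaller dimension. The operator $\alpha$ is recovered from $u=\alpha1$ by
$$\alpha1=u,\qquad \alpha v=-\langle u,v\rangle1-\tfrac13u\times v\ \ (v\in V_1),\qquad\alpha w=-u\times w\ \ (w\in W).\tag{7}$$
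Thus the product determines $A$, and then (6) determines $h$.

Suppose now that $Q\otimes\bar F$ is hermitian over $A'$. The eigenvalues above are integers, so the eigenspaces are defined over $F$. By (7), $A'=A\otimes\bar F$ with $A=A'\cap\operatorname{End}_FQ$. Hence $A$ is quadratic étale or quaternion. By (6), $h(Q,Q)\subseteq A$, so $Q$ is hermitian. ∎

## 4. The main step

**Proposition 4.** *Let $Q$ be as in §2, with $\dim Q>4$. Then $Q$ is hermitian, or one of the following holds.*

- (a) $\times=0$.
- (b) $N(u\times v)=\frac19\bigl(N(u)N(v)-\langle u,v\rangle^2\bigr)$ *for all $u,v\in V$.*
- (c) *$\dim V=6$, and for every anisotropic $u\in V$ the kernel of $a_u$ is a nondegenerate plane. Its orthogonal complement $M$ in $V$ satisfies $4a_u^2|_M=-N(u)$ and $\langle M\times M,M\rangle=0$.*

*Proof.* Conditions (a)–(c) descend from $\bar F$ to $F$. So does being hermitian, by Lemma 3. We may therefore assume $F=\bar F$.

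**Step 1: if $Q$ is a reducible $\mathfrak g$-module, it is hermitian.**

Let $W$ be a proper nonzero submodule. By (2), $N(x)Q\subseteq W$ for $x\in W$, so $W$ is totally isotropic. The same applies to $W^\perp$. Hence $W=W^\perp$ and $m=\dim W\ge3$.

By (5), $d_{W,W}=0$. Since $\Phi$ is alternating, for $x,y\in W$ and $z\in Q$ we get
$$d_{x,z}y=2\langle y,z\rangle x-\langle x,z\rangle y,\qquad\text{so}\qquad\operatorname{tr}(d_{x,z}|_W)=(2-m)\langle x,z\rangle.$$

Define $J\in\mathfrak g$ by $(J,E)=\operatorname{tr}(E|_W)/(2-m)$. It is orthogonal to $[\mathfrak g,\mathfrak g]$, hence central. By (5) it acts as $1$ on $W$. Being skew, it acts as $-1$ on $Q/W\cong W^*$.

Thus $Q=W\oplus W'$, where $W'=\ker(J+1)$. This is also a proper nonzero submodule, so $d_{W',W'}=0$. Take $A=F\oplus FJ$ and $e=(1+J)/2$. The form $h$ vanishes on $eQ=W$ and on $\bar eQ=W'$, since $A$ is commutative and $e\bar e=0$. Lemma 2 applies.

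**Step 2: weights.**

From now on $Q$ is irreducible, so $\mathfrak g$ is semisimple. Fix a Cartan subalgebra $\mathfrak t$ and transfer the form (5) to $\mathfrak t^*$. The weight spaces $Q_\lambda$ and $Q_{-\lambda}$ are dually paired, and all other pairs are orthogonal.

Call $(p,q)$ a *hyperbolic pair* if $N(p)=N(q)=0$ and $\langle p,q\rangle=1$. For such a pair and $x\perp p,q$, the alternation of $\Phi$ gives
$$d_{p,q}p=p,\qquad d_{x,q}p=x-d_{p,q}x,\qquad d_{x,q}q=0.\tag{8}$$

Let $\lambda\ne0$ be a weight, and choose a hyperbolic pair with $p\in Q_\lambda$ and $q\in Q_{-\lambda}$. By (4), $d_{p,q}$ centralizes $\mathfrak t$, so it lies in $\mathfrak t$. By (5), it acts on each $Q_\mu$ as the scalar $(\lambda,\mu)$. For $x\in Q_\mu$, the element $d_{x,q}$ has weight $\mu-\lambda$. Hence (8) yields:

> **(W)** Every nonzero weight $\lambda$ has $(\lambda,\lambda)=1$. If $\mu\ne\pm\lambda$ is a weight and $(\lambda,\mu)\ne1$, then $\lambda-\mu$ is a root.

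**Step 3: if $\mathfrak g$ is not simple, $Q$ is hermitian.**

Write $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ as an orthogonal sum of nonzero ideals. Then $Q=Q_1\otimes Q_2$, with highest weights $\lambda_1,\lambda_2\ne0$. The weights of each factor are symmetric about $0$. We may assume $\dim Q_2>2$, so that $Q_2$ has a weight $\mu_2\ne\pm\lambda_2$.

Let $\mu_1\ne\lambda_1$ be any weight of $Q_1$. Neither of $(\lambda_1+\lambda_2)-(\mu_1\pm\mu_2)$ is a root, since both components are nonzero. By (W), $(\lambda_1,\mu_1)\pm(\lambda_2,\mu_2)=1$ for both signs. Thus
$$(\lambda_1,\mu_1)=1\quad\text{for every weight }\mu_1\ne\lambda_1\text{ of }Q_1.$$
This cannot hold for both $\mu_1$ and $-\mu_1$. So the only weights of $Q_1$ are $\pm\lambda_1$, and $(\lambda_1,\lambda_1)=-1$.

It follows that $\dim Q_1=2$ and $\mathfrak g_1=A_0$, where $A=\operatorname{End}Q_1$. The equation $(\lambda_1,\lambda_1)=-1$ says that the invariant form on $A_0\cong\mathfrak{sl}_2$ is $-\frac12T(\alpha\beta)$.

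Let $e\in A$ be any idempotent of rank one, and let $x,y\in eQ$. The space $eQ$ is totally isotropic and $\mathfrak g_2$-stable. So $d_{x,y}\in\mathfrak g_2^\perp=A_0$ by (5), and $h(x,y)\in A_0$ by (6). For all $\alpha\in A_0$,
$$-\tfrac12T(\alpha d_{x,y})=\langle\alpha x,y\rangle=\tfrac12T(\alpha h(x,y)).$$
Hence $d_{x,y}=-h(x,y)$, and Lemma 2 applies.

**Step 4: if $\mathfrak g$ is simple, there are three possible angles.**

By (T2) and $(\lambda,\lambda)=1$, our form is rational and positive definite on the rational span of the weights. There are nonzero weights $\lambda,\mu$ with $\mu\ne\pm\lambda$. Otherwise $\mathfrak g$ would be $\mathfrak{sl}_2$ and $\dim Q$ would be at most $3$.

For any such pair, $\tau=|(\lambda,\mu)|<1$. By (W), both $\lambda+\mu$ and $\lambda-\mu$ are roots. Their squared lengths are $2\pm2\tau$, with ratio $1$, $2$ or $3$. The possibilities are:

| $\tau$ | $0$ | $1/3$ | $1/2$ |
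|---|---|---|---|
| squared root lengths | $2$ | $4/3,\ 8/3$ | $1,\ 3$ |

There are at most two root lengths, so $\tau$ is the same for all pairs.

Take $\lambda$ to be the highest weight, and $p,q$ as in Step 2. Then $U=\{p,q\}^\perp$ is the sum of the weight spaces $Q_\mu$ with $\mu\ne\pm\lambda$. The diagonalizable operator $S=d_{p,q}$ acts on $U$ as follows.

- If $\tau=0$, then $S|_U=0$.
- If $\tau=\frac13$, then $\lambda$ is not a root, so by (W) zero is not a weight. Hence $S^2|_U=\frac19$.
- If $\tau=\frac12$, then $\mathfrak g$ has type $G_2$ and $\lambda$ is a short root. So $\dim Q=7$, and $S|_U$ has eigenvalues $0,\frac12,\frac12,-\frac12,-\frac12$.

**Step 5: from one hyperbolic pair to all.**

The hyperbolic pairs form a single $SO(Q)$-orbit $X$, an irreducible variety of dimension $2\dim Q-3$. Let $G$ be the group of isometries preserving the tensor $d$. By (4) and (T3), its Lie algebra contains $\mathfrak g$. So the tangent space to the orbit $G(p,q)$ contains $(Ep,Eq)$ for all $E\in\mathfrak g$. Applying (8) to $(p,q)$ and to $(q,p)$, we find among these vectors
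$$(p,-q),\qquad((1-S)x,0),\qquad(0,(1+S)x)\qquad(x\in U).$$
Since $1\pm S$ are invertible on $U$, they span a space of dimension $2\dim U+1=\dim X$. So the orbit is dense in $X$. The conjugacy class of a diagonalizable matrix is closed. Therefore $d_{p',q'}$ is similar to $S$ for every hyperbolic pair $(p',q')$.

Let $u\in V$ with $N(u)=-1$. The pair $p'=\frac12(1+u)$, $q'=1-u$ is hyperbolic, and $d_{p',q'}=L_u$. On $\{1,u\}^\perp$ this operator is $a_u$, which is thus similar to $S|_U$.

Every anisotropic vector is a multiple of such a $u$, and anisotropic vectors are dense. So $\tau=0$ gives (a). Since $N(u\times v)=-\langle a_u^2v,v\rangle$, the value $\tau=\frac13$ gives (b). The value $\tau=\frac12$ gives all of (c) except its last assertion.

For that assertion, note that $\langle x\times y,z\rangle=\langle d_{x,1}y,z\rangle$ for $x,y,z\in M$. By (4), the four-linear form $\langle d_{x,w}y,z\rangle$ is $L_u$-invariant. It therefore vanishes on eigenvectors whose eigenvalues have nonzero sum. The eigenvalues on $M$ are $\pm\frac12$, and $1$ is a sum of eigenvectors with eigenvalues $\pm1$. Since $\pm1\pm\frac12\pm\frac12\pm\frac12\ne0$, we get $\langle M\times M,M\rangle=0$. ∎

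## 5. Identifying the algebras over $F$

Let $Q$ be simple. If $\times=0$, we are in (i). Hermitian algebras of dimension greater than $4$ are those in (ii) and (iii). It remains to treat $\dim Q\le4$ with $\times\ne0$, and cases (b) and (c).

**Quaternion and Cayley algebras.** Suppose that for some $c\ne0$,
$$N(u\times v)=c\bigl(N(u)N(v)-\langle u,v\rangle^2\bigr)\qquad(u,v\in V).\tag{9}$$
In $Q^{[c]}$ the same identity holds with $c=1$. Expanding the norm of a product then shows that the norm of $Q^{[c]}$ is multiplicative. So (T4) applies to $Q^{[c]}$.

In case (b), $c=\frac19$ and $\dim Q>4$. Hence $C=Q^{[1/9]}$ is a Cayley algebra and $Q=C^{[9]}$.

If $\dim Q\le4$ and $\times\ne0$, then $\dim V=3$ and $\langle u\times v,w\rangle$ is a nonzero volume form. In an orthogonal basis $e_1,e_2,e_3$, one reads off (9) with
$$c=\frac{\langle e_1\times e_2,e_3\rangle^2}{N(e_1)N(e_2)N(e_3)}.$$
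So $H=Q^{[c]}$ is a quaternion algebra and $Q=H^{[1/c]}$.

**Color algebras.** In case (c), fix an anisotropic $u\in V$ and extend it to an orthogonal basis $u,z$ of $P=\ker a_u$. Then $P\times P=0$, so $P=\ker a_w$ for every anisotropic $w\in P$. Put $M=P^\perp\cap V$ and $\rho_w=2a_w|_M$. We have
$$P\times P=0,\qquad\langle M\times M,M\rangle=0,\qquad\rho_w^2=-N(w)\quad(w\in P).\tag{10}$$

In particular, the skew operators $\rho_u$ and $\rho_z$ anticommute. For anisotropic $m\in M$, the vectors
$$m,\quad\rho_um,\quad\rho_zm,\quad\rho_u\rho_zm$$
are orthogonal and anisotropic, so they form a basis of $M$. Their norms and the matrices of $\rho_u,\rho_z$ depend only on $N(u),N(z),N(m)$. By (10), these data determine the alternating form $\langle x\times y,w\rangle$ on all of $V$. So the three scalars determine $Q$ up to isomorphism.

Now build a Cayley algebra $C$ by three doublings, with generators $u,z,m$ having these same norms. Put $H=\operatorname{span}(1,u,z,uz)$ and $K=F1+Fuz$. Then $K^\perp=P\oplus Hm$, where $P=Fu+Fz$. The product $\frac12*$ satisfies (10) with $M=Hm$, because
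$$PP\subseteq K,\qquad(Hm)(Hm)\subseteq H,\qquad P(Hm)\subseteq Hm,\qquad w(wx)=-n(w)x\ \ (w\in P).$$
Hence $Q\cong Q(K^\perp,\langle\,,\rangle_C,\frac12*)\cong B^{[-2]}$. This completes the list.

## 6. Isomorphisms

Let $u$ be an anisotropic vector in a quaternion, color or Cayley algebra. Then $a_u^2=-n(u)$ on a nondegenerate subspace of dimension $2$, $4$ or $6$ respectively, and $a_u=0$ on its orthogonal complement. For a color algebra the subspace is $(K+Ku)^\perp$, and $n$ is the norm of $C$. Thus
$$\kappa(u,u)=2n(u),\quad4n(u),\quad6n(u),\quad\text{respectively}.\tag{11}$$

**Different items.** In (i), $\kappa=0$. In (iv)–(vi), $\kappa$ is a nonzero multiple of $\langle\,,\rangle$, and the dimensions are $4,7,8$. In (ii) and (iii), Lemma 3 shows that $\kappa$ is not a multiple of $\langle\,,\rangle$ and that the algebra determines $A$. So the six items are disjoint.

**Item (i).** The isomorphisms are the isometries of $V$. By Witt cancellation, it makes no difference whether one compares the forms on $V$ or on $Q$.

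**Items (iv)–(vi).** An isomorphism of the scaled algebras preserves $\times$, hence $\kappa$, hence $n$ by (11). It is therefore an isomorphism of the unscaled algebras, and in (iv) it forces $\mu_1=\mu_2$. The converse is clear.

**Items (ii) and (iii).** By Lemma 3, an algebra isomorphism gives an isomorphism of hermitian pairs. Conversely, an isomorphism of pairs is $\sigma$-semilinear by nondegeneracy. By (1), it is an algebra isomorphism provided it sends $1$ to $1$. So it suffices to show that if $h(x,x)=h(y,y)=1$, some $A$-linear isometry sends $x$ to $y$.

Put $s=h(x,y)$ and $\delta=1-s$, so that $h(x-y,x-y)=\delta+\bar\delta$. If $\delta$ is invertible, the usual quasi-reflection
$$z\mapsto z-h(z,x-y)\,\delta^{-1}(x-y)$$
is such an isometry.

In general, we may first replace $x$ by $\gamma x$ with $n(\gamma)=1$, using the isometry $\alpha x+w\mapsto\alpha\gamma x+w$ for $w\perp Ax$. So we need only one such $\gamma$ for which
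$$n(1-\gamma s)=1+n(s)-T(\gamma s)\ne0.$$
If there were none, comparing $\gamma$ with $-\gamma$ would give $n(s)=-1$ and $T(\gamma s)=0$ for all $\gamma$ of norm one. These elements span $A$, since they include $(1+\alpha)(1-\alpha)^{-1}$ for all $\alpha\in A_0$ with $n(\alpha)\ne-1$. Hence $s=0$, a contradiction.

The Theorem is proved. ∎

## 7. Two complements

Neither of the following is needed for the Theorem.

**The correspondence with triple systems** ([EKO2, Theorem 4.4]). A $(-1,-1)$-balanced Freudenthal Kantor triple system is a space with a nonzero symmetric form and a trilinear product such that
$$xxy=xyx=\langle x,x\rangle y,\qquad ab(xyz)=(abx)yz-x(bay)z+xy(abz).$$
Write $xyz=\langle x,y\rangle z-d_{x,y}z$. The first axiom becomes (2). The parts of the second that are symmetric and skew in $x,y$ say that $d_{a,b}$ is skew and satisfies (4). Our proof of (2)–(4) used neither nondegeneracy nor characteristic zero, only $2\ne0$. So every quadratic algebra in $\mathcal V$ gives such a system, with
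$$xyz=(\bar x\cdot y)\cdot z-\bar x\cdot(y\cdot z)+y\cdot(\bar x\cdot z).$$

Conversely, take a system and an anisotropic element $e$. Divide the product and the form by $\langle e,e\rangle$, and put $x\cdot y=exy$. Then $L_e=\mathrm{id}$. For $u\perp e$, the operator $L_u=d_{u,e}$ is skew, and (2) gives $u\cdot e=u$ and $u\cdot u=-N(u)e$. So the algebra is flexible and quadratic, with unit $e$.

Applying (4) to $[L_u,d_{v,e}]$ gives (3), so the displayed formula recovers the triple product. Finally, $D_{u,v}=d_{u,v}+L_{u\times v}$ is a derivation of the triple product that kills $e$. It is therefore a derivation of the algebra.

**Every listed algebra occurs.** Each is simple, because its symmetrization is the Jordan algebra of a nondegenerate form, other than $F\times F$. We check membership in $\mathcal V$. The operator $D_{u,v}$ is skew and kills $1$, which suffices in (i) and (iv).

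In (ii) and (iii), formula (1) writes each $L_u$, for $u\in V$, as an $A$-linear skew operator plus an element of $A_0$. Both are derivations of $(x,y,z)\mapsto h(x,y)z$. Hence so is $D_{u,v}$, and since it kills $1$ it is a derivation of (1).

For a Cayley algebra $C$, the operators
$$\delta_{u,v}w=(u\times v)\times w+3\langle v,w\rangle u-3\langle u,w\rangle v\qquad(u,v,w\in C_0)$$
are multiples of the standard inner derivations ([S, Ch. III]; see also [M, §3]). In $Q(C_0,\langle\,,\rangle,\frac13\times)\cong C^{[9]}$ we have $D_{u,v}=\frac49\delta_{u,v}$. This follows by expanding $D_{u,v}$ and using the alternation of $(u\times v)\times w+\langle v,w\rangle u-\langle u,w\rangle v$, which is half the associator of $C$. This settles (vi).

Finally, $d=\frac12\delta$ satisfies (2) and (4) on $C_0$. Over $\bar F$, the correspondence gives a $7$-dimensional simple algebra in $\mathcal V$. Its cross product is a quarter of the associator $(u,e,v)$, which is not identically zero. By the Theorem, it has type (v). Over $\bar F$ the pair $(C,K)$ is unique up to isomorphism, by doubling. So every $B^{[-2]}$ lies in $\mathcal V$ after extension to $\bar F$, and hence already over $F$.

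## References

[E] A. Elduque, *New simple Lie superalgebras in characteristic 3*, J. Algebra 296 (2006), 196–233; arXiv:math/0412395.

[EKO1] A. Elduque, N. Kamiya, S. Okubo, *Simple $(-1,-1)$ balanced Freudenthal Kantor triple systems*, Glasgow Math. J. 45 (2003), 353–372.

[EKO2] A. Elduque, N. Kamiya, S. Okubo, *$(-1,-1)$-Balanced Freudenthal Kantor triple systems and noncommutative Jordan algebras*, arXiv:math/0404550.

[FL] E. S. Fradkin, V. Ya. Linetsky, *Classification of superconformal algebras with quadratic non-linearity*, arXiv:hep-th/9207035.

[H1] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[H2] J. E. Humphreys, *Linear Algebraic Groups*, Springer, 1975.

[K] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[M] P. Meyer, *Geometric properties of special orthogonal representations associated to exceptional Lie superalgebras*, arXiv:2003.06208.

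[O] J. M. Osborn, *Quadratic division algebras*, Trans. Amer. Math. Soc. 105 (1962), 202–221.

[S] R. D. Schafer, *An Introduction to Nonassociative Algebras*, Academic Press, 1966.

[Sch] M. Scheunert, *The Theory of Lie Superalgebras*, Lecture Notes in Math. 716, Springer, 1979.
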